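# Clearing within a Third: On the Approximation Threshold of Fisher Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher equilibria are hard to compute when utilities are additively separable, piecewise-linear and concave. They remain hard when the demand for each good may miss its supply by a fraction $\epsilon$, and the best previous result proved this for $\epsilon<1/9$.

In this paper we prove PPAD-completeness for every $\epsilon<1/3$, even when each buyer wants at most two goods. For these markets the bound is exact: we give a polynomial-time algorithm for $\epsilon\ge 1/3$. If each buyer wants at most $d$ goods, the algorithm achieves $\epsilon=(d-1)/(d+1)$. We also show that unrestricted markets are harder. They are PPAD-complete at $\epsilon=1/3$, and for some constant $\epsilon>1/3$ given the recently announced PCP theorem for PPAD.

## 1 Introduction

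### 1.1 Approximate Fisher Equilibria: Hardness vs Algorithms

A Fisher market has $n$ divisible goods and $m$ buyers. Good $j$ has supply $c_j$, and buyer $i$ has a budget $w_i$ and a utility function. Given prices, each buyer purchases a best bundle that she can afford. The prices are an *$\epsilon$-approximate equilibrium* if these bundles can be chosen so that the total demand $D_j$ satisfies

$$|D_j-c_j|\le \epsilon\, c_j\quad\text{for every good } j.$$

We consider additively separable, piecewise-linear and concave (PLC) utilities. Earlier work on them falls into two groups.

- On the side of hardness, Chen and Teng [1] proved PPAD-completeness for $\epsilon=n^{-21}$, in markets where each buyer wants at most 43 goods. Vazirani and Yannakakis [2] independently proved it for inverse-polynomial $\epsilon$. Deligkas, Fearnley, Hollender and Melissourgos obtained the first constant, $\epsilon<1/11$ [3]. They later improved it to $\epsilon<1/9$, with capped linear utilities and equal budgets [4].

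- On the side of algorithms, exact equilibria can be found in polynomial time if utilities are linear [5], or if the number of goods or of buyers is constant [6]. Garg, Tao and Végh [7] clear the market exactly, but guarantee each buyer only half of her optimal utility. We know of no earlier algorithm that gives optimal bundles and a constant $\epsilon<1$ on a class of these markets for which hardness is known.

### 1.2 Our Results

Call a market *$d$-sparse* if each buyer wants at most $d$ goods. We determine the complexity of 2-sparse markets for every constant $\epsilon$. The problem is PPAD-complete for $\epsilon<1/3$, and solvable in polynomial time for $\epsilon\ge1/3$ (Theorem 1). The positive half is a special case of an algorithm that achieves $\epsilon=(d-1)/(d+1)$ on $d$-sparse markets (Theorem 2). For example, it achieves $\epsilon=21/22$ on the 43-sparse markets of [1].

One might expect $1/3$ to be the threshold for all markets. Theorem 3 shows that the algorithmic half fails without sparsity, since the problem is then PPAD-complete at $\epsilon=1/3$. Under the PCP-for-PPAD conjecture [8], whose proof was recently announced [9], it is also PPAD-complete for a constant $\epsilon>1/3$. This last statement is the only one that uses the conjecture.

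We do not determine the threshold for unrestricted markets. In particular, it remains open whether some constant $\epsilon<1$ can be achieved on all of them.

### 1.3 Sketch of the Proofs

After a change of units, approximate clearing reads $1\le D_j\le K$, where $K=(1+\epsilon)/(1-\epsilon)$. The value $\epsilon=1/3$ corresponds to $K=2$.

As in [3, 4], we reduce from PURE-CIRCUIT [10]. Our basic buyer is a version of the inverter of [3]: she buys a fixed amount of one good and spends the remainder on another. The use of chains of such buyers to implement purification also comes from [3]. Unlike [3], we use no reference good, and our signals are amounts of money, with the bit 0 represented by exactly zero.

Suppose that these buyers take $\sigma<1$ units of a good. If almost no other money is spent on it, its price must be almost zero. If $z$ more money arrives, the price must rise to $z/(K-\sigma)$, which takes $z\sigma/(K-\sigma)$ away from them. For $K<2$ we can choose $\sigma>K/2$, and the signal is amplified.

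To pass $K=2$, we replace one good of the amplifier by an entire hard market. Either the prices in that market are somewhat higher than necessary, which supplies the missing amplification, or they reveal a solution of the circuit. The idea of hiding a hard instance in a gadget, so that a failure of the gadget is itself a solution, appears in Fearnley, Goldberg, Hollender and Savani [11] and in Bernasconi and Castiglioni [12].

The algorithm maintains a decreasing ceiling on each price. A minimum-cost flow, with costs as in Shmyrev's program [13], certifies that every good can be sold even if buyers pay the ceilings. Each ceiling is kept high enough to absorb all the money that might still reach its good. This estimate counts a buyer's money at most $d$ times, which is why a window of ratio $d$ always allows progress.

## 2 Preliminaries

### 2.1 Complexity of PURE-CIRCUIT

An instance of PURE-CIRCUIT is a set of nodes and a set $C$ of gates, each on three distinct nodes. Every node is an output of exactly one gate and an input of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ so that all gates are satisfied.

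- A NAND gate has inputs $u,v$ and output $w$. If $u=v=1$ then $w=0$. If $u=0$ or $v=0$ then $w=1$.
- A PURIFY gate has input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If $u\in\{0,1\}$ then $v=w=u$.

This problem is PPAD-complete ([10]; we use the form stated in [4]).

In $\delta$-PURE-CIRCUIT, up to $\delta|C|$ gates may be violated. The *PCP-for-PPAD conjecture* says that this is PPAD-hard for some constant $\delta>0$. By [4], this is equivalent to the formulation for generalized circuits, which is the one proved in the preprint [9].

### 2.2 Markets with Additively Separable PLC Utilities

The utility of buyer $i$ is $\sum_j f_{ij}(x_{ij})$, where each $f_{ij}$ is nondecreasing and PLC with $f_{ij}(0)=0$. All data are rational. A *segment* $s$ is a linear piece of some $f_{ij}$ with slope $u_s>0$ and length $\ell_s\in(0,\infty]$. In a formula involving $s$, the letters $i$ and $j$ denote its buyer and its good.

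Buyer $i$ *wants* good $j$, written $i\sim j$, if she has a segment on it. Utilities are *capped linear* if each $f_{ij}$ has at most one segment.

As in [1–4], we assume that every buyer has an infinite segment. At positive prices, her optimal bundles are then obtained by buying segments in decreasing order of $u_s/p_j$ until her money runs out.

Let $\epsilon$-FISHER be the problem of finding an $\epsilon$-approximate equilibrium. It lies in PPAD, and suitable bundles can be computed from the prices in polynomial time [2].

**Definition 1.** *A $K$-equilibrium consists of prices and optimal bundles with $1\le D_j\le K$ for all $j$.*

If good $j$ is measured in units of $(1-\epsilon)c_j$, then $\epsilon$-approximate equilibria become $K$-equilibria with $K=(1+\epsilon)/(1-\epsilon)$. Conversely, a $K$-equilibrium is a $\frac{K-1}{K+1}$-approximate equilibrium for the supplies $c_j=(K+1)/2$, and vice versa. We therefore omit supplies from now on.

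**Theorem 1 (Main).** *On 2-sparse markets:*

*(a) $\epsilon$-FISHER is PPAD-complete for every constant $\epsilon<1/3$, even with capped linear utilities and equal budgets;*

*(b) $\epsilon$-FISHER is solvable in polynomial time for $\epsilon\ge 1/3$.*

Part (b) is the case $d=2$ of the next theorem.

**Theorem 2.** *A $\frac{d-1}{d+1}$-approximate equilibrium of a $d$-sparse market can be found in time polynomial in the size of the market.*

**Theorem 3.** *On markets with capped linear utilities and no bound on sparsity:*

*(a) $\frac13$-FISHER is PPAD-complete;*

*(b) under the PCP-for-PPAD conjecture, $\epsilon$-FISHER is PPAD-complete for some constant $\epsilon>1/3$.*

## 3 An Amplifying Market

Fix a rational $K\in(1,3]$. We will need a one-sided version of equilibrium.

**Definition 2.** *A $K$-cover consists of positive prices and optimal bundles with $D_j\le K$ for all $j$. Good $j$ is* sold *if $D_j\ge1$. The cover is* $\gamma$-tight *if $K\sum_j p_j<(1+\gamma)W$, where $W$ is the total budget.*

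We use this definition with other positive numbers in place of $K$ as well. All money is spent in a cover, so $W=\sum_j p_jD_j\le K\sum_jp_j$. Hence no cover is $0$-tight.

Our markets contain two kinds of buyers.

1. Every good has a *keeper*, who wants only that good and has a linear utility.
2. A *two-tier buyer* has a set $S$ of *first-choice goods*, a *cap* $\ell$, and a *second-choice utility* $u'$ on goods outside $S$. Her utility is
$$\Lambda\, u_{\max}\sum_{j\in S}\min(x_j,\ell)+u'(\mathbf x),$$
where $u_{\max}$ is the largest slope of $u'$.

A *reader* of good $G$, with cap $\ell$ and *threshold* $\theta$, is a two-tier buyer with $S=\{G\}$ and budget $\ell\theta$.

Let $\eta_{\min}$ be the smallest budget of a keeper. Let $P$ be the maximum, over goods, of the total budget of the buyers who want that good. We set $\Lambda=1+KP/\eta_{\min}$.

Because of the keepers, every $K$-equilibrium is a $K$-cover, and all prices in a $K$-cover are at least $\eta_{\min}/K$. A sold good has price at most $P$. Therefore *a two-tier buyer whose first-choice goods are all sold buys them up to her cap before she spends anything else.*

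**Lemma 1.** *In a $K$-cover, let $G$ be a sold good with price $p$ and keeper budget $\eta$. Suppose that the buyers with $G$ as a first choice have caps summing to $\sigma<1$. Suppose that the remaining buyers, other than the keeper, spend $z$ on $G$. Then:*

1. *$z/K\le p\le (z+\eta)/(1-\sigma)$.*
2. *A reader of $G$ with cap $\ell$ and threshold $\theta$ has $\ell\max(0,\theta-p)$ left for her second choice.*
3. *If all first-choice buyers of $G$ are readers with threshold $\theta$, and $z\ge(K-\sigma)\theta$, then $p\ge\theta$.*

*Proof.* The demand for $G$ lies in $[1,K]$, and also in $[z/p,\ \sigma+(z+\eta)/p]$. This gives the first claim. The second follows from the order in which a reader buys. For the third, if $p<\theta$ then every reader gets her cap, and the demand exceeds $\sigma+z/\theta\ge K$. ∎

An *amplifier* is built from a market $\mathcal H$, called its *core*, with $n_{\mathcal H}$ goods and total budget $W$. It has parameters $\sigma,\kappa\in(0,1)$ and $\gamma\ge0$, and a *level* $\alpha>0$. Its *input* is the money that outside buyers spend on its *entry good*. Outside buyers want none of its other goods. Its *output* is the money that it spends on an outside good, called the *target*. Its *gain* is

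$$g=\frac{1}{K-\sigma}\left(\frac{(1+\gamma)\sigma^2(1-\kappa)}{K-\sigma}-\sigma\kappa\, n_{\mathcal H}\right).\tag{1}$$

We say that it *leaks* if its input is zero and its output is positive.

**Property 1 (Amplification).** *Consider a $K$-cover in which all goods of the amplifier are sold.*

1. *If the input is at least $\alpha$, then the output is at least $g\alpha$.*
2. *If the amplifier leaks, then a $\gamma$-tight $(K-\sigma)$-cover of $\mathcal H$ can be read off in polynomial time.*

**Construction of the amplifier:** Let $\theta=\alpha/(K-\sigma)$. The goods are the entry good $G$ and a copy of each good of $\mathcal H$. Each of them gets a new keeper with budget $(1-\sigma)\kappa\theta$. The other buyers are as follows.

1. For each buyer $i$ of $\mathcal H$, there is a reader of $G$ with cap $\sigma w_i/W$ and threshold $\theta$. Her second-choice utility is the utility of $i$ in $\mathcal H$.
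2. There is one two-tier buyer, the *collector*, whose first-choice goods are all the core goods, with cap $\sigma$. Her second-choice utility is linear in the target, and her budget is
$$B=\frac{(1+\gamma)\sigma^2(1-\kappa)\theta}{K-\sigma}.$$

*Proof (of Property 1).* Suppose that the input is at least $\alpha=(K-\sigma)\theta$. By Lemma 1, $p_G\ge\theta$ and the readers spend nothing in the core. By Lemma 1 again, every core good has price at most $\kappa\theta$. So the collector spends at least $B-\sigma\kappa\theta\, n_{\mathcal H}=g\alpha$ on the target.

Now suppose that the amplifier leaks. The input is zero, so $p_G\le\kappa\theta$. Reader $i$ therefore spends $w_iW'/W$ optimally in the core, where

$$W'=\sigma(\theta-p_G)\ge\sigma(1-\kappa)\theta.$$

The output is positive, so the collector has bought $\sigma$ units of every core good and has money left. Hence the readers together take at most $K-\sigma$ units of each core good, and

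$$(K-\sigma)\sum_{j\in\mathcal H}p_j<\frac{(K-\sigma)B}{\sigma}=(1+\gamma)\sigma(1-\kappa)\theta\le(1+\gamma)W'.$$

Multiplying the core prices by $W/W'$ gives the required cover. ∎

## 4 Reduction from PURE-CIRCUIT to FISHER

Fix a core and parameters $\sigma,\kappa,\gamma$ for which $g>1$. Given an instance $C$ of PURE-CIRCUIT, we build a market $\mathcal M$.

### 4.1 Setting up the Market $\mathcal M$

**Wires.** Let $T$ be the least integer with $g^T\ge48$. A *wire* is a chain of $T$ amplifiers with levels $g^t/48$, for $t=0,\dots,T-1$. The target of each amplifier but the last is the entry good of the next.

**Signal goods.** There is a *signal good* $X_v$ for each node $v$, and two more signal goods $Y,Y'$ for each PURIFY gate. Their keepers have budget $1/24$.

**Inverters.** The inverter $\mathrm{Inv}(X,\theta,X')$ consists of a new wire, whose last target is $X'$, and a reader of $X$ with cap $1/4$ and threshold $\theta$. Her second-choice utility is linear in the first entry good of the wire.

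**Gates.** A NAND gate with inputs $u,v$ and output $w$ consists of

$$\mathrm{Inv}(X_u,\tfrac13,X_w),\qquad \mathrm{Inv}(X_v,\tfrac13,X_w).$$

A PURIFY gate with input $u$ and outputs $v,w$ consists of

$$\mathrm{Inv}(X_u,\tfrac16,Y),\quad \mathrm{Inv}(X_u,\tfrac13,Y'),\quad \mathrm{Inv}(Y,\tfrac13,X_v),\quad \mathrm{Inv}(Y',\tfrac13,X_w).$$

A gate *owns* the signal goods that it reads and all goods in its wires. Each good is owned by exactly one gate, and each signal good has at most two readers.

### 4.2 Correctness of the Reduction

Given a $K$-cover of $\mathcal M$, let $z(X)$ be the money that collectors spend on a signal good $X$. The *value* of $X$ is $0$ if $z(X)=0$, is $1$ if $z(X)\ge1$, and is $\bot$ otherwise. Node $v$ receives the value of $X_v$.

**Lemma 2.** *If all goods owned by a gate are sold and none of its amplifiers leaks, then the gate is satisfied.*

*Proof.* Let $X$ be a signal good owned by the gate. Its readers have total cap at most $1/2$, and $K\le3$. So Lemma 1 gives

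$$\text{value }0\ \Rightarrow\ p_X\le\tfrac1{12},\qquad\qquad \text{value }1\ \Rightarrow\ p_X\ge\tfrac13.$$

Consider $\mathrm{Inv}(X,\theta,X')$. If $p_X\ge\theta$, its wire has input zero, and so spends nothing on $X'$. If $p_X\le\theta-1/12$, its wire has input at least $1/48$. By Property 1, the wire then spends at least $g^T/48\ge1$ on $X'$.

For a NAND gate, if both inputs are 1 then neither inverter spends anything on $X_w$. If some input is 0 then its inverter spends at least 1 on $X_w$.

For a PURIFY gate, if $u\in\{0,1\}$ then $Y$ and $Y'$ have value $1-u$, and hence $v=w=u$. For arbitrary $u$ there are two cases. If $p_{X_u}\ge1/6$, then $Y$ has value 0 and $v=1$. Otherwise $Y'$ has value 1 and $w=0$. ∎

### 4.3 Proof of Theorem 1(a)

Choose a rational $K\in(1,2)$ with $(K-1)/(K+1)\ge\epsilon$. Let the core be *trivial*, with one good and one linear buyer, and let $\gamma=0$. Choose a rational $\sigma\in(K/2,1)$. As $\kappa\to0$, the gain (1) tends to $\sigma^2/(K-\sigma)^2>1$. So $g>1$ for a small constant $\kappa$.

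No cover is $0$-tight, so an amplifier whose goods are sold cannot leak. In a $K$-equilibrium every good is sold, and Lemma 2 shows that all gates are satisfied.

The market is 2-sparse and capped linear, and it has $O(|C|)$ goods and buyers. Its budgets come from a finite set that depends only on $K$, so they are integer multiples of some constant $w_0$. Replace each buyer of budget $kw_0$ by $k$ buyers of budget $w_0$, with all her lengths divided by $k$. A sum of optimal bundles of the copies is optimal for the original buyer. The reduction therefore also works with equal budgets. ∎

### 4.4 Proof of Theorem 3

Let $\mathcal H_0$ be the market built from $C$ in Section 4.3 for $K=3/2$, before the budgets are equalized.

**Lemma 3.** *There is an absolute constant $A\ge1$ such that, in every $\gamma$-tight $\frac32$-cover of $\mathcal H_0$, fewer than $A\gamma|C|$ gates are violated.*

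*Proof.* The total budget of $\mathcal H_0$ is $W=O(|C|)$, and its $\eta_{\min}$ is bounded below by a positive constant. We have

$$\sum_j p_j\left(\tfrac32-D_j\right)=\tfrac32\sum_jp_j-W<\gamma W.$$

All terms are nonnegative. Since $p_j\ge\frac23\eta_{\min}$, each unsold good contributes more than $\eta_{\min}/3$. So fewer than $3\gamma W/\eta_{\min}$ goods are unsold.

The amplifiers of $\mathcal H_0$ cannot leak when their goods are sold. By Lemma 2, every violated gate owns an unsold good. ∎

Given a rational $\delta\in(0,1]$, set

$$\gamma=\delta/A,\qquad \zeta=\gamma/20,\qquad K=2+\zeta,\qquad \sigma=1-\zeta .$$

Let the core $\mathcal H$ be $\mathcal H_0$ with all lengths multiplied by $\lambda=\frac23(K-\sigma)$, and set $\kappa=\zeta/n_{\mathcal H}$. Dividing quantities by $\lambda$ and multiplying prices by $\lambda$ turns a $\gamma$-tight $(K-\sigma)$-cover of $\mathcal H$ into a $\gamma$-tight $\frac32$-cover of $\mathcal H_0$.

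Since $\zeta\le1/20$, equation (1) gives

$$g\ \ge\ \frac{(1+20\zeta)(1-\zeta)^3}{(1+2\zeta)^2}-\zeta\ \ge\ (1+20\zeta)(1-7\zeta)-\zeta\ \ge\ 1+5\zeta .$$

Build $\mathcal M$ from the same circuit $C$, using this core. The market is capped linear. Its wires have length $T=O(1/\delta)$, so it can be constructed in time polynomial in $|C|$ and $1/\delta$.

Take any $K$-equilibrium of $\mathcal M$. If no amplifier leaks, Lemma 2 gives an assignment that satisfies all gates. If some amplifier leaks, Property 1 and Lemma 3 give an assignment that violates fewer than $\delta|C|$ gates.

For part (a), take $\delta=1/|C|$, so that no gate is violated in either case. Since $(K-1)/(K+1)>1/3$, every $\frac13$-approximate equilibrium of $\mathcal M$, with supplies $(K+1)/2$, is a $K$-equilibrium.

For part (b), take the constant $\delta$ from the conjecture. Then $(K-1)/(K+1)$ is a constant larger than $1/3$. ∎

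## 5 A Descending-Price Algorithm

To prove Theorem 2, we must find a $d$-equilibrium of a $d$-sparse market. Let $L_{ij}$ be the total length of the segments of buyer $i$ on good $j$.

Suppose that $\sum_iL_{ij}\le d$ for some good $j$. We give it price zero and hand out all its segments. If necessary, we give some buyer additional worthless units to bring its demand up to 1. We then delete the good. This removes no infinite segment, so we may assume that $\sum_iL_{ij}>d$ for every $j$.

From now on, an *allocation* $\mathbf x$ assigns an amount $x_s\in[0,\ell_s]$ to each segment, and $x_{ij}$ is the total over the segments of $i$ on $j$. Segment $s$ is *full* if $x_s=\ell_s$.

### 5.1 Prices under Ceilings

**Definition 3.** *Let $\mathbf b$ be a vector of positive* ceilings, *one for each good. A $\mathbf b$-solution is an allocation $\mathbf x$ together with positive numbers $a_j$ and $\beta_i$ such that:*

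- **(S1)** *$u_s\beta_i>a_j$ implies $x_s=\ell_s$, and $u_s\beta_i<a_j$ implies $x_s=0$;*
- **(S2)** *$\sum_j b_jx_{ij}=w_i$ for every $i$;*
- **(S3)** *$a_j\le b_j$ and $D_j\ge1$ for every $j$, and $D_j=1$ whenever $a_j<b_j$.*

Thus buyers choose according to $\mathbf a$ but pay according to $\mathbf b$. If $\mathbf a=\mathbf b$, their bundles are optimal at these prices.

Conditions (S1)–(S3) are the optimality conditions of the linear program

$$\max\ \sum_s b_jx_s\log\frac{u_s}{b_j}\qquad\text{subject to (S2), } D_j\ge1,\ 0\le x_s\le\ell_s. \tag{2}$$

Indeed, with multipliers $\log\beta_i$ and $\log(b_j/a_j)\ge0$, its Lagrangian is

$$\mathcal L_{\mathbf b}(\mathbf x;\boldsymbol\beta,\mathbf a)=\sum_s b_jx_s\log\frac{u_s\beta_i}{a_j}-\sum_iw_i\log\beta_i+\sum_jb_j\log\frac{a_j}{b_j}.$$

The dual minimizes $\Phi_{\mathbf b}(\boldsymbol\beta,\mathbf a)=\sup_{\mathbf x}\mathcal L_{\mathbf b}(\mathbf x;\boldsymbol\beta,\mathbf a)$ over $\mathbf a\le\mathbf b$, where the supremum is over allocations.

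Call $\mathbf b$ *feasible* if some allocation has $D_j\ge1$ for all $j$ and $\sum_jb_jx_{ij}\le w_i$ for all $i$. Leftover money can be put on infinite segments. So in this case (2) is feasible and bounded, and a $\mathbf b$-solution exists.

Fix an optimal $\mathbf x$. The dual optima are then exactly the solutions of

$$u_s\beta_i\le a_j\ \text{ if }x_s<\ell_s,\qquad a_j\le u_s\beta_i\ \text{ if }x_s>0,\qquad a_j\le b_j,\qquad a_j\ge b_j\ \text{ if }D_j>1.\tag{3}$$

In logarithms, this is a system of difference constraints. Every variable is bounded above, because every buyer has an infinite segment. Hence there is a coordinatewise largest dual optimum. We call a $\mathbf b$-solution with this dual optimum a *top* $\mathbf b$-solution.

The next lemma is an instance of Topkis's lattice argument [14].

**Lemma 4 (Monotonicity).** *Let $(\mathbf x,\mathbf a,\boldsymbol\beta)$ be a $\mathbf b$-solution and let $\mathbf a\le\mathbf b'\le\mathbf b$. Then $\mathbf b'$ is feasible, and a top $\mathbf b'$-solution has $\mathbf a'\ge\mathbf a$ and $\boldsymbol\beta'\ge\boldsymbol\beta$.*

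*Proof.* The allocation $\mathbf x$ shows that $\mathbf b'$ is feasible. Write $\Phi=\Phi_{\mathbf b'}$, $v=(\boldsymbol\beta,\mathbf a)$ and $v'=(\boldsymbol\beta',\mathbf a')$. Let $\vee$ and $\wedge$ denote coordinatewise maximum and minimum.

In $\mathcal L_{\mathbf b'}(\mathbf x;\cdot)$, the coefficient of the $i$th buyer variable (in logarithms) is $\sum_jb'_jx_{ij}-w_i\le0$. The coefficient of the $j$th price variable is $b'_j(1-D_j)\le0$. So this function is nonincreasing, and

$$\Phi(v\wedge v')\ge\mathcal L_{\mathbf b'}(\mathbf x;v\wedge v')\ge\mathcal L_{\mathbf b'}(\mathbf x;v)=\Phi(v),$$

where the last equality is (S1).

In logarithms, $\Phi$ is a sum of linear terms and of convex functions of differences of two variables. It is therefore submodular, and

$$\Phi(v\vee v')\le\Phi(v')+\Phi(v)-\Phi(v\wedge v')\le\Phi(v').$$

So $v\vee v'$ is a dual optimum. Since $v'$ is the largest one, $v'\ge v$. ∎

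### 5.2 Setting up the Algorithm

**Initial ceilings.** Let $b^0_j>0$ solve

$$\sum_i\min\left(L_{ij},\,w_i/b^0_j\right)=d.\tag{4}$$

A solution exists because the left side decreases continuously from $\sum_iL_{ij}>d$ to $0$. The amounts $x_{ij}=\min(L_{ij},w_i/b_j^0)/d$ have $D_j=1$. They cost buyer $i$ at most $w_i$, since she wants at most $d$ goods. So $\mathbf b^0$ is feasible.

**Rounds.** Starting from $\mathbf b=\mathbf b^0$, repeat the following steps.

1. Compute a top $\mathbf b$-solution $(\mathbf x,\mathbf a,\boldsymbol\beta)$. Call the goods in $F=\{j:a_j=b_j\}$ *fixed*. If all goods are fixed, stop and output $\mathbf p=\mathbf b$.

2. Call a segment $s$ *reached* if its good $j$ is fixed and $u_s\beta_i\ge b_j$. For each buyer $i$, let
$$r_i=\max\Big(0,\ w_i-\sum_{\text{reached } s\text{ of } i}\ell_sb_j\Big).$$

3. For $j\notin F$ and $q\ge a_j$, let $h_{ij}(q)$ be the total length of the segments of $i$ on $j$ with $u_s\beta_i>q$. Define
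$$E_j(q)=\sum_{i\sim j}\max\big(r_i/q,\ h_{ij}(q)\big).$$
Let $q_j$ be the least $q\ge a_j$ with $E_j(q)\le d$. Replace $b_j$ by $\min(b_j,q_j)$.

The number $q_j$ exists because $E_j$ is nonincreasing, is right-continuous, and tends to zero.

The new ceilings lie between $\mathbf a$ and $\mathbf b$, so Lemma 4 applies. From round to round, $\mathbf b$ never increases, while $\mathbf a$ and $\boldsymbol\beta$ never decrease. In particular, a fixed good stays fixed at the same price, and a reached segment stays reached.

## 6 Correctness of the Algorithm

### 6.1 Proof of Theorem 2

The proof rests on two lemmas, which are proved in Section 6.2.

**Lemma 5 (Progress).** *In every round after the first, a new good is fixed or a new segment is reached.*

So the algorithm stops after polynomially many rounds. Let $(\mathbf x,\mathbf p,\boldsymbol\beta)$ be its last solution. Let $\mathcal Q$ be the polytope of allocations that satisfy (S1) and (S2) with $\mathbf a=\mathbf b=\mathbf p$ and this $\boldsymbol\beta$. Every allocation in $\mathcal Q$ consists of optimal bundles at $\mathbf p$. The allocation $\mathbf x\in\mathcal Q$ has $D_j(\mathbf x)\ge1$ for all $j$.

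**Lemma 6 (No Overdemand).** *Some $\mathbf y\in\mathcal Q$ has $D_j(\mathbf y)\le d$ for all $j$.*

*Proof (of Theorem 2).* We combine $\mathbf x$ and $\mathbf y$ by an exchange argument in the style of Mendelsohn and Dulmage [15]. Among the $\mathbf z\in\mathcal Q$ with all demands at least 1, choose one that minimizes $\sum_j\max(0,D_j(\mathbf z)-d)$.

Suppose that $D_j(\mathbf z)>d\ge D_j(\mathbf y)$ for some $j$. Measured in money, $\mathbf y-\mathbf z$ is a flow on the bipartite graph of segments, and it is balanced at every buyer. A decomposition of this flow contains a path between $j$ and some good $k$ with $D_k(\mathbf z)<D_k(\mathbf y)\le d$.

Move $\mathbf z$ slightly towards $\mathbf y$ along this path. The result stays in $\mathcal Q$. Its demand for $j$ is lower but still above $d$, its demand for $k$ is higher but still below $d$, and all other demands are unchanged. This contradicts the choice of $\mathbf z$. So $\mathbf p$ and $\mathbf z$ form a $d$-equilibrium, and suitable bundles can be found by linear programming.

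It remains to check that a round takes polynomial time. In the variables $b_jx_s$, program (2) is a minimum-cost flow problem. A flow is optimal exactly when its residual graph has no simple cycle of negative cost.

The cost of a simple cycle is the logarithm of a rational number of polynomial length. So it is either zero or at least $2^{-\mathrm{poly}}$ in absolute value. If we round the costs to polynomially many bits, every negative cycle remains negative. Any optimum of the rounded program is therefore an exact optimum of (2).

The largest solution of (3) is then found by the Bellman–Ford algorithm, run multiplicatively. Each of its coordinates is a ceiling times a product of slopes or inverse slopes of distinct segments.

Finally we bound the lengths of the numbers. Let $N$ be the product of all numerators and denominators in the input, and let $\Delta$ be a common denominator of the current ceilings. The denominators of all $a_j$, $u_s\beta_i$ and $r_i$ divide $\Delta N^2$. Each $q_j$ equals $a_j$, or some $u_s\beta_i$, or $R/(d-h)$, where $R$ is a sum of some $r_i$ and $h$ is a sum of finite lengths. The initial ceilings have this last form, with $w_i$ in place of $r_i$.

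Hence a round adds to $\log\Delta$ at most a fixed polynomial in the input size. The ceilings never exceed $\mathbf b^0$, so all numbers have polynomial length. ∎

### 6.2 Proofs of Lemma 5 and Lemma 6

*Proof (of Lemma 5).* Use unprimed letters for one round and primed letters for the next. Suppose that the fixed goods and the reached segments are the same in both. Then $F$ is not the set of all goods, and for every $j\notin F$ we have $a'_j<b'_j$ and $D'_j=1$. Let

$$e_i=\sum_{j\notin F}b'_jx'_{ij}.$$

By (S1), buyer $i$ buys only reached segments on the goods of $F$. So (S2) gives $e_i\ge r_i$.

Fix $j\notin F$ and $q\in(a'_j,b'_j)$. Then $a_j\le q<q_j$, so $E_j(q)>d$. Every segment counted in $h_{ij}(q)$ has $u_s\beta'_i\ge u_s\beta_i>q>a'_j$, and so is full in $\mathbf x'$. Hence $q\,h_{ij}(q)\le e_i$, and

$$dq<qE_j(q)\le\sum_{i\sim j}e_i .$$

Let $q$ tend to $b'_j$, and sum over $j\notin F$. If $d_i\le d$ is the number of goods outside $F$ that buyer $i$ wants, we obtain

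$$d\sum_{j\notin F}b'_j\ \le\ \sum_id_ie_i\ \le\ d\sum_ie_i\ =\ d\sum_{j\notin F}b'_j .$$

Equality holds throughout. So every buyer with $e_i>0$ has $d_i=d$, and therefore wants no good of $F$.

Now multiply $a'_j$ for all $j\notin F$, and $\beta'_i$ for all $i$ with $e_i>0$, by a common factor slightly larger than 1. For buyers with $e_i>0$, no ratio $u_s\beta'_i/a'_j$ changes. The other buyers purchase nothing outside $F$, and the goods outside $F$ only become less attractive to them. So (S1)–(S3) still hold, which contradicts the choice of a top solution. ∎

*Proof (of Lemma 6).* Order the goods by the round in which they became fixed, breaking ties arbitrarily. In $\mathbf y$, each buyer first buys all segments with $u_s\beta_i>p_j$. She then fills her *tied* segments, those with $u_s\beta_i=p_j$, in this order until her money runs out. Since $\mathbf x\in\mathcal Q$, this is well defined and gives $\mathbf y\in\mathcal Q$.

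Fix a good $j$. If $p_j=b^0_j$, then $y_{ij}\le\min(L_{ij},w_i/p_j)$, and (4) gives $D_j(\mathbf y)\le d$.

Otherwise $p_j=q_j$ in some round in which $j$ was not fixed. Let $F$, $r_i$, $h_{ij}$, $E_j$ and the word "reached" refer to that round, and let $\boldsymbol\beta^\circ\le\boldsymbol\beta$ be its multipliers. All goods of $F$ precede $j$ in the order. Since $E_j(p_j)\le d$, it suffices to prove that

$$y_{ij}\le\max\big(r_i/p_j,\ h_{ij}(p_j)\big)\quad\text{for all } i\sim j.$$

Suppose that $y_{ij}>h_{ij}(p_j)$. Then buyer $i$ buys part of a segment $s$ on $j$ with

$$u_s\beta^\circ_i\le p_j\le u_s\beta_i.$$

Let $s'$ be any reached segment of hers, on a good $k\in F$, so that $u_{s'}\beta_i\ge u_{s'}\beta_i^\circ\ge p_k$.

- If $u_{s'}\beta_i>p_k$, then $s'$ is full in $\mathbf y$.
- If $u_{s'}\beta_i=p_k$, then $\beta_i=\beta_i^\circ$. So both $s$ and $s'$ are tied, and $s'$ was filled before $s$.

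In either case $s'$ is full. Thus buyer $i$ pays for all her reached segments, and has at most $r_i$ left to spend on $j$. ∎
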